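\documentclass[9pt,twoside]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dd{\,\mathrm{d}}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{remark}{\bf Remark}
\newenvironment{proof}{{\bf Proof.}}{\hfill$\Box$}
\allowdisplaybreaks

\begin{document}

\title{Absolute stability of Lur'e systems without O'Shea--Zames--Falb multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper addresses the conjecture of Carrasco that the O'Shea--Zames--Falb multiplier test is necessary for absolute stability with slope-restricted nonlinearities. We disprove it in continuous time with an explicit plant of order four. This plant is absolutely stable for every slope bound, yet no multiplier exists beyond a finite slope. We then show, in both continuous and discrete time, that the same infinite gap occurs when stability is required for all gradients of smooth convex functions on a space of any prescribed dimension. The analysis combines a generalized sector condition with a splitting of the loop signals into finitely many dominant modes and a residual.
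\end{abstract}

\begin{IEEEkeywords}
Absolute stability, Zames--Falb multipliers, Carrasco conjecture, generalized sector condition.
\end{IEEEkeywords}

\section{Introduction}

Saturations, deadzones, and many other actuator characteristics are monotone functions with bounded slope. A linear plant is absolutely stable if its feedback interconnection with each such function is stable. The standard test for this property is due to O'Shea~\cite{oshea} and to Zames and Falb~\cite{zf}. It contains the circle and Popov criteria for this class. A survey of these O'Shea--Zames--Falb (OZF) multipliers is given in~\cite{survey}.

The assertion that the test is also necessary is known as the Carrasco conjecture~\cite{survey,wang,zhang}. Several results support it. Obstructions to the existence of a multiplier were found in~\cite{megretski,wang,zhang,harmonics}, and some of them were turned into destabilizing nonlinearities in~\cite{seiler}. Necessity for larger classes of uncertainties was studied in~\cite{khong,su}. In discrete time, Kharitenko and Scherer~\cite{ks} proved that the test is exact if stability is required for gradient nonlinearities on $\R^d$ for \emph{all} $d$, the plant acting on each coordinate. We also recall a recent announcement by Kharitenko of a scalar counterexample in discrete time. We were not able to check it and do not use it, but we claim no priority for the mere failure of the conjecture in that setting.

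This paper shows that the conjecture is false in continuous time, the setting of~\cite{oshea,zf}, and that two natural weakenings are false as well. First, the test is not exact up to a constant factor: we give a fourth-order plant whose true slope margin is infinite and whose certified margin is finite. Second, the theorem of~\cite{ks} cannot be restricted to a fixed dimension: for each $d$, in continuous and in discrete time, there is a plant with the same infinite gap for gradient nonlinearities on $\R^d$. These results also cover the larger class of multipliers available for odd nonlinearities.

The approach has some resemblance to the work of Lhachemi and Prieur~\cite{lp} on saturated reaction-diffusion equations. They split the state into finitely many modes and a residual, apply a generalized sector condition~\cite[Lem.~1.6]{tarbouriech} to the retained modes, and arrange for the residual to be absorbed. We work with Fourier modes on a sliding time window. The free signal of the sector condition is built from the output of the nonlinearity at another instant. Integrating that condition over all times is the classical route to the OZF inequalities, which involve only the phase of the loop. The new step is to use monotonicity on the retained modes \emph{before} integrating, which yields constraints that involve the gain. Our fourth-order plant is a perturbation of the complex double integrator, whose stabilization under a given saturation was proved by Chitour~\cite{chitour}.

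Section~\ref{sec:prelim} fixes the notation and states the problem. The fourth-order counterexample is established in Section~\ref{sec:main} and evaluated numerically in Section~\ref{sec:num}. Vector-valued nonlinearities and discrete time are treated in Section~\ref{sec:ext}. Section~\ref{sec:concl} concludes.

\section{Notation, properties, and problem description}\label{sec:prelim}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R)$. The Fourier transform is $\hat y(\omega)=(2\pi)^{-1/2}\int y(t)e^{-i\omega t}\dd t$. A \emph{plant} is a proper real rational function $G$ with poles in $\re s<0$ and feedthrough $G(\infty)\ge0$. It acts on each coordinate of a signal by $\widehat{Gw}(\omega)=G(i\omega)\hat w(\omega)$.

\subsection{Properties of slope-restricted nonlinearities}

For $k\in(0,\infty)$, let $\mathcal S_k^d$ be the set of $k$-Lipschitz maps $\phi=\nabla F$, where $F:\R^d\to\R$ is convex, $F(0)=0$, and $\phi(0)=0$. Thus $\mathcal S_k^1$ consists of the functions that vanish at zero and have slopes in $[0,k]$. Convexity gives $0\le F(a)\le a^\top\phi(a)$. We shall use the following standard inequality~\cite[Thm.~2.1.5]{nesterov}.

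\begin{lemma}\label{lem:sector}
For $\phi=\nabla F\in\mathcal S_k^d$ and $a,b\in\R^d$,
\begin{equation}\label{eq:sector}
F(a)-F(b)\le\phi(a)^\top(a-b)-\tfrac1{2k}|\phi(a)-\phi(b)|^2 .
\end{equation}
\end{lemma}

\begin{remark}
For the unit saturation and $k=1$, (\ref{eq:sector}) reduces to $(\mathrm{sat}\,b-b)(\mathrm{sat}\,b-\mathrm{sat}\,a)\le0$. This is the generalized sector condition of~\cite[Lem.~1]{lp} at the point $b$, with auxiliary signal $b-\mathrm{sat}\,a$. That choice is always admissible, so the condition holds globally.
\end{remark}

\subsection{Problem description}

For a plant $G$ and $\phi\in\mathcal S_k^d$, consider on $t\ge0$ the Lur'e system
\begin{equation}\label{eq:loop}
y=f_1-Gw,\qquad w=\phi(y)+f_2 .
\end{equation}
It is well posed because $\mathrm{id}+G(\infty)\phi$ has a Lipschitz inverse. We call $G$ \emph{absolutely stable on $\mathcal S_k^d$} if the following two properties hold with constants independent of $\phi\in\mathcal S_k^d$: the map $(f_1,f_2)\mapsto(y,w)$ has finite $L^2$ gain, and the unforced loop built on a minimal realization of $G$ is globally exponentially stable.

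Let $\mathcal M$ be the set of pointwise limits of functions
\begin{equation}\label{eq:mult}
M(\omega)=m_0-\int e^{-i\omega t}\dd h(t),\qquad |h|(\R)\le m_0 ,
\end{equation}
where $h$ is a real measure. The OZF multipliers correspond to $h\ge0$, and signed $h$ is allowed for odd nonlinearities. Taking limits adds, for instance, the Popov terms $iq\omega$. Every $M\in\mathcal M$ satisfies $\re M\ge0$. We call $M\in\mathcal M$ \emph{suitable for $(G,k)$} if
\begin{equation}\label{eq:suitable}
M(\omega)\ne0,\qquad \re\big[M(\omega)(G(i\omega)+1/k)\big]\ge0
\end{equation}
for all $\omega>0$. This is weaker than the hypotheses of the OZF theorem. The Carrasco conjecture therefore implies that a suitable multiplier exists whenever $G$ is absolutely stable on $\mathcal S_k^1$.

Our objective is to construct absolutely stable plants with no suitable multiplier. By Lemma~\ref{lem:homotopy} in the Appendix, absolute stability follows once we find $\gamma>0$ such that
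\begin{equation}\label{eq:apriori}
\|\phi(y)\|\le\gamma\|y+G\phi(y)\|
\end{equation}
for all $\phi\in\mathcal S_k^d$ and $y\in L^2(\R;\R^d)$.

\section{Plant architecture and stability results}\label{sec:main}

\subsection{Plant architecture}

Fix $\varepsilon=10^{-4}$ and let $0<\eta\le10^{-7}$. With $p=(s^2+1)/(\varepsilon s)$, define $G_0=p^{-1}+p^{-2}$ and
\begin{equation}\label{eq:plant}
G_\eta=\frac{(1-\eta^2)G_0}{1+\eta^2G_0}
=\frac{(1-\eta^2)\,\varepsilon s\,(s^2+\varepsilon s+1)}{(s^2+1)^2+\eta^2\varepsilon s\,(s^2+\varepsilon s+1)} .
\end{equation}
At a pole of $G_\eta$ we have $p^2+\eta^2p+\eta^2=0$, hence $\re p<0$. As $\re p$ and $\re s$ have the same sign, $G_\eta$ is a plant. We also have
\begin{equation}\label{eq:G0}
G_0(i\omega)=-i\varepsilon r-\varepsilon^2r^2,\qquad r=r(\omega)=\frac{\omega}{\omega^2-1}.
\end{equation}

The output of this plant is dominated by the frequencies $\pm1$. To separate them from the residual, set $\Delta v(t)=v(t)-v(t-2\pi)$ and
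\[
S_m(\omega)=\frac{\sin^2\pi\omega}{\pi^2(\omega-m)^2},\quad m\in\Z,\qquad \mathcal R=1-S_1-S_{-1}.
\]
Recall that $\sum_mS_m=1$. The next lemma bounds every harmonic of the output of a scalar nonlinearity by its first harmonic, up to residual terms.

\begin{lemma}\label{lem:harm}
Let $\psi\in\mathcal S_1^1$, $u\in L^2(\R;\R)$, and $\sigma=\psi(u)$. Then, for all $m\in\Z$,
\begin{equation}\label{eq:harm}
\|S_m\hat\sigma\|\le\tfrac\pi2\|S_1\hat\sigma\|
+\big(1+\tfrac\pi2\big)\big(\|\Delta\sigma\|+\|\mathcal R\hat u\|\big).
\end{equation}
\end{lemma}

\begin{proof}
For $v\in L^2(\R)$, $t\in\R$, and $\tau\in[0,2\pi]$, define
\[
\mathcal P_tv(\tau)=\big(1-\tfrac\tau{2\pi}\big)v(t+\tau)+\tfrac\tau{2\pi}v(t+\tau-2\pi).
\]
The $m$-th Fourier coefficient of $\mathcal P_tv$ is
\[
v_m(t)=\frac1{2\pi}\int_{-2\pi}^{2\pi}\Big(1-\frac{|\tau|}{2\pi}\Big)v(t+\tau)e^{-im\tau}\dd\tau ,
\]
so that $\hat v_m=S_m\hat v$. For fixed $t$, write
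\[
\mathcal P_tu(\tau)=a\cos(\tau-\tau_0)+\zeta_t(\tau),\qquad a\ge0,
\]
where the residual $\zeta_t$ collects the modes $m\ne\pm1$.

Let $c_m$ be the Fourier coefficients of $\chi(\tau)=\psi(a\cos(\tau-\tau_0))$. On each half period where the cosine has constant sign, $\chi$ has that sign and $|\chi|$ is a nondecreasing function of $|\cos(\tau-\tau_0)|$. The latter has mean $2/\pi$ there. Chebyshev's integral inequality on each half period gives
\[
|c_1|\ge\frac1{2\pi}\int_0^{2\pi}|\chi|\,|\cos(\tau-\tau_0)|\dd\tau
\ge\frac2\pi\cdot\frac1{2\pi}\int_0^{2\pi}|\chi|\dd\tau .
\]
Hence $|c_m|\le\frac\pi2|c_1|$ for all $m$.

By monotonicity, both $\psi(\mathcal P_tu(\tau))$ and $\mathcal P_t\sigma(\tau)$ lie between $\sigma(t+\tau)$ and $\sigma(t+\tau-2\pi)$. Since $\psi$ is $1$-Lipschitz,
\[
|\mathcal P_t\sigma(\tau)-\chi(\tau)|\le|\Delta\sigma(t+\tau)|+|\zeta_t(\tau)| .
\]
Let $e(t)$ be the mean of the right-hand side over $\tau\in[0,2\pi]$. Then $|\sigma_m(t)-c_m|\le e(t)$ for all $m$, and so
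\[
|\sigma_m(t)|\le\tfrac\pi2|\sigma_1(t)|+\big(1+\tfrac\pi2\big)e(t).
\]
The mean of $|\zeta_t|$ is at most $(\sum_{m\ne\pm1}|u_m(t)|^2)^{1/2}$, and $\sum_{m\ne\pm1}S_m^2\le\mathcal R^2$. Thus $\|e\|\le\|\Delta\sigma\|+\|\mathcal R\hat u\|$. Taking $L^2$ norms in $t$ proves (\ref{eq:harm}).
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:1}
Let $0<\eta\le10^{-7}$ and let $G_\eta$ be given by (\ref{eq:plant}).
\begin{enumerate}
\item The strictly proper plant $G_\eta$ is absolutely stable on $\mathcal S_1^1$. No multiplier is suitable for $(G_\eta,k)$ if $k\ge10^6\eta$.
\item The plant $1+G_\eta$ is absolutely stable on $\mathcal S_k^1$ for every $k>0$, with constants independent of $k$. No multiplier is suitable for $(1+G_\eta,k)$ if $k\ge2\cdot10^6\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first prove (\ref{eq:apriori}) for $G_\eta$ on $\mathcal S_1^1$. Below, $C$ denotes constants that depend only on $\eta$. Let $\phi\in\mathcal S_1^1$, $y\in L^2(\R;\R)$, $w=\phi(y)$, and $\varrho=\|y+G_\eta w\|$. Define
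\[
u=-G_\eta w,\qquad v=(1-\eta^2)w+\eta^2u,\qquad\sigma=\psi(u),
\]
where $\psi=(1-\eta^2)\phi+\eta^2\mathrm{id}\in\mathcal S_1^1$. From (\ref{eq:plant}) and $\|y-u\|=\varrho$ we get
\begin{equation}\label{eq:shift}
\hat u=-G_0(i\omega)\hat v\ \text{ a.e.},\quad\|\sigma-v\|\le\varrho,\quad\|\sigma\|\le\|u\| .
\end{equation}
Set $I_m=[m-\frac12,m+\frac12]$, $J=I_1\cup I_{-1}$, and
\begin{align*}
Z^2&=\sup_{m\in\Z}\int_{I_m}|\hat v|^2\dd\omega,\\
E^2&=\int_J|\hat v|^2\dd\omega+\int_{\R\setminus J}\sin^2(\pi\omega)|\hat v|^2\dd\omega .
\end{align*}
We have $|r|\le\frac23$ on $I_0$ and $|r|\le\frac6{5(|m|-1)}$ on $I_m$ for $|m|\ge2$. Since $\frac49+2\cdot\frac{36}{25}\cdot\frac{\pi^2}6<6$, it follows that
\begin{equation}\label{eq:tail}
\int_{\R\setminus J}r^2|\hat v|^2\dd\omega\le6Z^2 .
\end{equation}
On $J$ we write $\nu=|\omega|-1$ and note that $\frac13\le|\nu r|\le\frac35$.

\emph{Step 1: the sector condition bounds $E$.}
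Apply (\ref{eq:sector}) to $\psi$ at $a=u(t)$, $b=u(t-2\pi)$ and integrate over $\R$. This gives $\langle\sigma,\Delta u\rangle\ge\frac12\|\Delta\sigma\|^2=\langle\sigma,\Delta\sigma\rangle$. Replacing $\sigma$ by $v$ with the help of (\ref{eq:shift}), we obtain
\[
\int\Pi|\hat v|^2\dd\omega=\langle v,\Delta(v-u)\rangle\le C\varrho(\|u\|+\varrho),
\]
where, by (\ref{eq:G0}),
\begin{align*}
\Pi(\omega)&=\re\big[(1-e^{-2\pi i\omega})(1+G_0(i\omega))\big]\\
&=2(1-\varepsilon^2r^2)\sin^2\pi\omega+\varepsilon r\sin2\pi\omega .
\end{align*}
On $J$ we have $r\sin2\pi\omega\ge0$ and $2r^2\sin^2\pi\omega\le8$. Moreover $r\sin2\pi\omega\ge\frac43$ if $|\nu|\le\frac14$, and $2\sin^2\pi\omega\ge1$ otherwise. Hence $\Pi\ge\frac43\varepsilon-8\varepsilon^2\ge\varepsilon$ on $J$. Outside $J$, the bounds $|r|\le\frac65$ and $|\varepsilon r\sin2\pi\omega|\le\sin^2\pi\omega+\varepsilon^2r^2$ give $\Pi\ge\varepsilon\sin^2\pi\omega-\varepsilon^2r^2$. Together with (\ref{eq:tail}), this yields
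\begin{equation}\label{eq:E}
E^2\le6\varepsilon Z^2+C\varrho(\|u\|+\varrho).
\end{equation}

\emph{Step 2: the residual is small.}
On $J$ we have $0\le\mathcal R\le\pi^2\nu^2/3$, so
\[
\mathcal R\,|G_0(i\omega)|\le\tfrac{\pi^2}3\big(\tfrac3{10}\varepsilon+\tfrac9{25}\varepsilon^2\big)\le\varepsilon .
\]
Outside $J$ we have $0\le\mathcal R\le1$ and $|G_0(i\omega)|^2\le\frac76\varepsilon^2r^2$. By (\ref{eq:tail}), $\|\mathcal R\hat u\|^2\le(2+7)\varepsilon^2Z^2$.

\emph{Step 3: the dominant mode bounds $Z$.}
Observe that $S_m\ge4/\pi^2$ on $I_m$, that $\|S_1\hat v\|\le E$, and that $\|\Delta v\|\le2E$. Lemma~\ref{lem:harm}, Step~2, and (\ref{eq:shift}) give
\[
\tfrac4{\pi^2}Z\le\tfrac\pi2E+\big(1+\tfrac\pi2\big)(2E+3\varepsilon Z)+C\varrho ,
\]
hence $Z\le17E+20\varepsilon Z+C\varrho$. Since $17\sqrt{6\varepsilon}+20\varepsilon<\frac12$, we deduce from (\ref{eq:E}) that
\begin{equation}\label{eq:Z}
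Z^2\le C\varrho(\|u\|+\varrho).
\end{equation}
Next, split $\langle v,u\rangle$ over $J$ and its complement, where $\re(\hat u\bar{\hat v})=\varepsilon^2r^2|\hat v|^2$. We find
\[
\eta^2\|u\|^2\le\langle\sigma,u\rangle\le(\varrho+\sqrt2Z)\|u\|+6\varepsilon^2Z^2 .
\]
Thus $\|u\|\le C(Z+\varrho)$, and (\ref{eq:Z}) implies $\|u\|\le C\varrho$. Finally $\|w\|\le\|y\|\le\|u\|+\varrho\le C\varrho$, which is (\ref{eq:apriori}).

\emph{Step 4: there is no multiplier.}
With $x=(\omega^2-1)/(\varepsilon\omega)$,
\begin{equation}\label{eq:freq}
G_\eta(i\omega)=(1-\eta^2)\frac{\eta^2-(1-\eta^2)x^2-ix^3}{(x^2-\eta^2)^2+\eta^4x^2}.
\end{equation}
Let $\omega_*\in(0.99,1)$ be the frequency at which $x=-2\eta$. At $3\omega_*$ we have $2\le\varepsilon x\le\frac83$. For $k\ge10^6\eta=100\eta/\varepsilon$, (\ref{eq:freq}) gives
\begin{align}
\re G_\eta(i\omega_*)+\tfrac1k&\le-\tfrac1{4\eta^2},&0<\im G_\eta(i\omega_*)&\le\tfrac1\eta,\label{eq:f1}\\
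\re G_\eta(3i\omega_*)&<0,&\im G_\eta(3i\omega_*)&\le-\tfrac\varepsilon3.\label{eq:f3}
\end{align}
Suppose that $M$ is suitable. Write $M(\omega_*)=a_1+ib_1$ and $M(3\omega_*)=a_3+ib_3$, with $a_1,a_3\ge0$. From (\ref{eq:suitable}) and (\ref{eq:f1}) we get $b_1<0$ and $a_1\le4\eta|b_1|$. Lemma~\ref{lem:phase} in the Appendix gives $|M(3\omega_*)-3M(\omega_*)|\le6a_1$. Therefore $a_3\le36\eta|b_1|$ and $b_3\le-2|b_1|$. By (\ref{eq:f3}),
\[
\re\big[M(3\omega_*)(G_\eta(3i\omega_*)+\tfrac1k)\big]\le\Big(\frac{36\eta}k-\frac{2\varepsilon}3\Big)|b_1|<0 .
\]
This contradicts (\ref{eq:suitable}) and proves the first item.

\emph{Step 5: arbitrary slopes.}
Let $\phi\in\mathcal S_k^1$, $w=\phi(y)$, and $\tilde y=y+w$. Then $w=\tilde\phi(\tilde y)$ with $\tilde\phi=\phi\circ(\mathrm{id}+\phi)^{-1}\in\mathcal S_1^1$, and $y+(1+G_\eta)w=\tilde y+G_\eta w$. So (\ref{eq:apriori}) holds for $1+G_\eta$ with the same $\gamma$, whatever $k$. Moreover $1+G_\eta+1/k=G_\eta+1/\tilde k$ with $\tilde k=k/(1+k)$. If $k\ge2\cdot10^6\eta$, then $\tilde k\ge10^6\eta$ and Step~4 applies.
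\end{proof}

\begin{remark}
Theorem~\ref{thm:1} refutes both the odd and the non-odd version of the conjecture. Stability is proved without assuming oddness, while the excluded multipliers include those reserved for odd nonlinearities.
\end{remark}

\begin{remark}
For strictly proper plants of order at most three, the Kalman conjecture holds and is certified by multipliers; see~\cite{barabanov} and its discussion in~\cite{survey}. In this class, four is thus the first order at which the test can lose part of the slope margin. Letting $\eta\to0$ in the first item shows that the loss is already unbounded at that order.
\end{remark}

\begin{remark}
The counterexamples are not isolated. Estimate (\ref{eq:apriori}) survives, with constant $2\gamma$, any perturbation of the plant of $H^\infty$ norm at most $1/(2\gamma)$. The contradiction in Step~4 also survives small perturbations.
\end{remark}

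\section{Numerical example}\label{sec:num}

Take $\eta=10^{-7}$. By Theorem~\ref{thm:1}, $G_\eta$ tolerates all slopes in $[0,1]$, while the OZF test fails already for $[0,0.1]$. Formula (\ref{eq:freq}) gives $\omega_*\approx1-10^{-11}$ and
\begin{align*}
G_\eta(i\omega_*)&\approx-3.3\cdot10^{13}+8.9\cdot10^{6}\,i,\\
G_\eta(3i\omega_*)&\approx-1.4\cdot10^{-9}-3.75\cdot10^{-5}\,i .
\end{align*}
For $k=1$, the first value forces the phase of a suitable multiplier to be within $3\cdot10^{-7}$ of $-\pi/2$ at $\omega_*$. By Lemma~\ref{lem:phase}, it is then within $10^{-6}$ of $-\pi/2$ at $3\omega_*$. The phase lag of $1+G_\eta$ at $3\omega_*$ exceeds this margin.

The moduli play no role in that obstruction, but they suggest why it is harmless. To exploit it, an oscillation would need a nearly sinusoidal input to the nonlinearity and an output dominated by the third harmonic. Lemma~\ref{lem:harm} excludes such a pair.

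\section{Extension to vector-valued nonlinearities and to discrete time}\label{sec:ext}

Lemma~\ref{lem:harm} relies on the order of the real line. In dimension $d$ we replace it by a rank argument. We retain more than $d$ modes, at which the gains of the plant are widely separated. At each instant one of them then carries almost no power, and a multiplier that ignores this mode can be used.

\begin{theorem}\label{thm:2}
For every $d\ge1$ there exist a plant $G$ and $k_0>0$ such that $G$ is absolutely stable on $\mathcal S_k^d$ for every $k>0$, with constants independent of $k$, while no multiplier is suitable for $(G,k)$ if $k\ge k_0$.
\end{theorem}

\begin{proof}
\emph{Step 1: frequencies and partial multipliers.}
Fix an odd $n\ge\max(d,3)$ and rationally independent $\omega_1,\dots,\omega_n>0$. Set $\omega_0=\omega_1+\dots+\omega_n$. Any $n$ of these $n+1$ numbers are rationally independent. Define $\alpha=1/(2n)$ and
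\[
\theta_0=\pi-\alpha,\qquad\theta_1=\dots=\theta_n=-\theta_0,\qquad\mu_j=e^{-i\theta_j/2}.
\]
Then $\re\mu_j=2c$, where $c=\frac12\sin(\alpha/2)>0$.

Fix $j\in\{0,\dots,n\}$ and consider the convex cone in $\mathbb C^n$ generated by the vectors $(1-e^{-i\omega_la})_{l\ne j}$, $a\in\R$. By Kronecker's theorem, its closure contains every $(1-\zeta_l)_{l\ne j}$ with $|\zeta_l|=1$. Taking all but one $\zeta_l$ equal to $1$ and adding, we see that the closure contains the product of the closed right half-planes. A convex set in finite dimension has the same interior as its closure, so the cone contains $(\mu_l-c)_{l\ne j}$. This provides a finite sum
\[
M_j(\omega)=c+\sum_ac_{j,a}(1-e^{-i\omega a}),\qquad c_{j,a}\ge0,
\]
with $M_j(\omega_l)=\mu_l$ for all $l\ne j$. Each $M_j$ is bounded and $\re M_j\ge c$. We can therefore fix $\beta\in(0,\alpha/4]$ and $c_0\in(0,\sin(\alpha/4)]$ such that $\re(M_j(\omega)e^{i\vartheta})\ge c_0$ for all $j$, all $\omega$, and all $|\vartheta|\le\beta$.

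\emph{Step 2: the transfer function.}
Let $\kappa=\beta/(\pi(n+1))$. For $\Lambda\ge1$ and $\delta>0$, define $H=Ue^{Q}$ on $\re s\ge0$ by
\begin{align*}
U(s)&=\prod_{j=0}^n\Big(1+\frac s{s^2+\Lambda^{-j}s+\omega_j^2}\Big)^{\kappa},\\
Q(s)&=\sum_{j=0}^ni\theta_j\Big(\frac{\delta^2}{\delta^2+s-i\omega_j}-\frac{\delta^2}{\delta^2+s+i\omega_j}\Big).
\end{align*}
Each base in the product has real part at least $1$, and we use principal powers. Hence $|U|\ge1$ and $|\arg U|\le\beta/2$. The function $H$ is analytic on $\re s\ge0$ and at infinity, is positive for real $s\ge0$, and satisfies $H(\infty)=1$.

From now on, $C$ denotes constants independent of $\Lambda$ and $\delta$. Constants implied by $O(\cdot)$ may depend on $\Lambda$ but not on $\delta$, and $\delta$ is small in terms of $\Lambda$. No constant depends on $k$, on $\phi$, or on the signals. Since $|Q|\le C$, we have $C^{-1}\le|H|=O(1)$. Near $\omega_j$,
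\[
\im Q(i\omega)=\frac{\theta_j}{1+\delta^{-4}(\omega-\omega_j)^2}+O(\delta^2).
\]
So, for $|\omega-\omega_j|\le3\delta$, the phase of $H(i\omega)$ is within $\alpha/4$ of the segment joining $0$ to $\theta_j$. For such $\omega$,
\begin{subequations}\label{eq:band}
\begin{gather}
\re(\mu_jH(i\omega))\ge c_0|H(i\omega)|,\label{eq:band1}\\
C^{-1}\Lambda^{j\kappa}\le|H(i\omega)|\le C\Lambda^{j\kappa}.\label{eq:band2}
\end{gather}
\end{subequations}
Define $B_j=[\omega_j-2\delta,\omega_j+2\delta]$ and the residual set $\Omega=(0,\infty)\setminus\bigcup_jB_j$. At distance at least $\delta$ from all $\pm\omega_j$ we have $Q(i\omega)=O(\delta)$. Also, $U$ is Lipschitz on the imaginary axis. Thus, for $\omega\in\Omega$, $|\xi-\omega|\le\delta$, and all $j$,
\begin{subequations}\label{eq:off}
\begin{gather}
\re(M_j(\omega)H(i\omega))\ge c_0|H(i\omega)|,\label{eq:off1}\\
|H(i\xi)-H(i\omega)|=O(\delta).\label{eq:off2}
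\end{gather}
\end{subequations}

We claim that $\Lambda$ and $\delta$ can be chosen so that $H$ satisfies (\ref{eq:apriori}) with $\gamma=1/\delta$ for all $k$. To prove it, consider $\phi=\nabla F\in\mathcal S_k^d$, $y\in L^2(\R;\R^d)$, and $w=\phi(y)$ such that
\begin{equation}\label{eq:contra}
\|y+Hw\|<\delta\|w\| .
\end{equation}
Set $\mathcal E=\int|H(i\omega)||\hat w|^2\dd\omega>0$. Then $\|y\|^2+\|w\|^2=O(1)\mathcal E$ and $\int|\hat y||\hat w|\dd\omega\le2\mathcal E$.

\emph{Step 3: the sector condition on a sliding window.}
Let $K_a(\tau)=y(\tau-a)^\top w(\tau)$ and $f(\tau)=F(y(\tau))$. By (\ref{eq:sector}),
\begin{equation}\label{eq:K}
K_a(\tau)\le f(\tau-a)+\big(K_0(\tau)-f(\tau)\big).
\end{equation}
Both terms on the right are nonnegative, and their integrals add up to $\langle y,w\rangle\le2\mathcal E$. Also $|\int K_a|\le2\mathcal E$ by Plancherel's theorem. Since $|K_a|=2\max(K_a,0)-K_a$, we obtain
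\begin{equation}\label{eq:L1}
\int f\dd\tau\le2\mathcal E,\qquad\int|K_a|\dd\tau\le6\mathcal E\quad\text{for all }a .
\end{equation}

Fix a real even Schwartz function $g_0$ with $\|g_0\|=1$ and $\hat g_0$ supported in $[-1,1]$. Put $g(t)=\sqrt\delta\,g_0(\delta t)$ and
\begin{align*}
\mathcal Vy(t,\omega)&=(2\pi)^{-1/2}\int y(\tau)g(\tau-t)e^{-i\omega\tau}\dd\tau,\\
A(t,\omega,\xi)&=\mathcal Vy(t,\omega)^\top\overline{\mathcal Vw(t,\xi)} .
\end{align*}
We abbreviate $A(t,\omega)=A(t,\omega,\omega)$. The map $\mathcal V$ is an isometry into $L^2(\R^2)$, and Plancherel's theorem gives
\begin{align}
\int A(t,\omega)\dd t&=\int|\hat g(\xi-\omega)|^2\,\hat y(\xi)^\top\overline{\hat w(\xi)}\dd\xi,\label{eq:P1}\\
\int e^{-i\omega a}A(t,\omega)\dd\omega&=\int K_a(\tau)g(\tau-a-t)g(\tau-t)\dd\tau .\label{eq:P2}
\end{align}
Identity (\ref{eq:P1}) holds for any pair of $L^2$ signals. For $a=0$, (\ref{eq:P2}) is nonnegative. For general $a$, (\ref{eq:K}) and (\ref{eq:P2}) give
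\begin{align*}
&\int(1-e^{-i\omega a})A(t,\omega)\dd\omega\\
&\quad\ge\int f(\tau)\big[g(\tau-t)^2-g(\tau+a-t)^2\big]\dd\tau\\
&\qquad+\int K_a(\tau)g(\tau-t)\big[g(\tau-t)-g(\tau-a-t)\big]\dd\tau .
\end{align*}
By (\ref{eq:L1}), the $L^1$ norm in $t$ of the right-hand side is at most $10\,\mathcal E\|g-g(\cdot-a)\|\le C|a|\delta\mathcal E$.

Let $e(t)$ denote nonnegative functions, changing from line to line, with $\int e\dd t=O(\delta)\mathcal E$. The $M_j$ involve finitely many fixed shifts, and $M_jA$ is conjugated when $\omega$ changes sign. Therefore
\begin{equation}\label{eq:local}
\re\int_0^\infty M_j(\omega)A(t,\omega)\dd\omega\ge-e(t),\qquad0\le j\le n .
\end{equation}

\emph{Step 4: at each instant one mode is negligible.}
Define the modal powers $P_j(t)=\int_{B_j}A(t,\omega)\dd\omega$ and
\[
\rho_{jl}(t)=4\delta\max_{\omega\in B_j,\ \xi\in B_l}|A(t,\omega,\xi)| .
\]
We have $|A(t,\omega,\xi)|\le\iint|K_a(\tau)g(\tau-a-t)g(\tau-t)|\dd a\dd\tau$ and $\delta\|g\|_{L^1}^2\le C$. Hence (\ref{eq:L1}) gives
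\begin{equation}\label{eq:all}
\int\rho_{jl}\dd t\le C\mathcal E\quad\text{for all }j,l .
\end{equation}
Let $y_j,w_j$ be obtained by restricting $\hat y,\hat w$ to $|\omega-\omega_j|\le3\delta$. For $\omega\in B_j$ we have $\mathcal Vy=\mathcal Vy_j$, so $|\mathcal Vy(\cdot,\omega)|\le|g|*|y_j|$, and likewise for $w$. By (\ref{eq:band2}) and (\ref{eq:contra}), $\|y_j\|^2\le C\Lambda^{j\kappa}\mathcal E$ and $\|w_l\|^2\le C\Lambda^{-l\kappa}\mathcal E$. The inequalities of Cauchy--Schwarz and Young now give
\begin{equation}\label{eq:upper}
\int\rho_{jl}\dd t\le C\|y_j\|\|w_l\|\le C\Lambda^{-\kappa/2}\mathcal E\quad\text{for }j<l .
\end{equation}

For fixed $t$, let $\xi_j$ maximize $|A(t,\cdot)|$ on $B_j$, so that $|P_j(t)|\le4\delta|A(t,\xi_j)|$. The matrix $(A(t,\xi_j,\xi_l))_{0\le j,l\le n}$ has rank at most $d<n+1$. Expanding its zero determinant, we find
\[
\prod_{j=0}^n|P_j(t)|\le\sum_{\varpi\ne\mathrm{id}}\ \prod_{j=0}^n\rho_{j\varpi(j)}(t),
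\]
where $\varpi$ ranges over permutations of $\{0,\dots,n\}$. Each $\varpi\ne\mathrm{id}$ has an index with $j<\varpi(j)$. We take the root of order $n+1$ and apply H\"older's inequality with (\ref{eq:all}) and (\ref{eq:upper}). This gives
\begin{equation}\label{eq:min}
\int\min_j|P_j(t)|\dd t\le C\Lambda^{-\kappa/(2n+2)}\mathcal E .
\end{equation}

\emph{Step 5: proof of the claim.}
By (\ref{eq:off2}), (\ref{eq:contra}), and (\ref{eq:P1}), the function $\mathcal Vy+H(i\omega)\mathcal Vw$ has norm $O(\delta)\|w\|$ in $L^2(\R\times\Omega)$. With (\ref{eq:off1}), this shows that
\[
\re\int_\Omega M_jA\dd\omega\le-c_0\int_\Omega|H||\mathcal Vw|^2\dd\omega+e(t).
\]
On $B_l$ we have $M_j=M_j(\omega_l)+O(\delta)$, where $M_j(\omega_l)=\mu_l$ unless $l=j$. Also $\iint|A|\le\|y\|\|w\|=O(1)\mathcal E$. We insert these facts in (\ref{eq:local}) and then choose, for each $t$, the index $j$ that minimizes $|P_j(t)|$. We arrive at
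\begin{align}
&c_0\int_\Omega|H||\mathcal Vw|^2\dd\omega-\sum_{l=0}^n\re(\mu_lP_l(t))\nonumber\\
&\hspace{3cm}\le C\min_j|P_j(t)|+e(t).\label{eq:final}
\end{align}
Now integrate in $t$ using (\ref{eq:P1}). For the first term we use (\ref{eq:off2}), and for the sum we use (\ref{eq:contra}) and (\ref{eq:band1}). Up to an error $O(\delta)\mathcal E$, the integral of the left-hand side of (\ref{eq:final}) is at least
\[
c_0\int_0^\infty\!\!\int|\hat g(\xi-\omega)|^2|H(i\xi)||\hat w(\xi)|^2\dd\xi\dd\omega=\frac{c_0}2\mathcal E ,
\]
the equality being due to evenness. By (\ref{eq:min}),
\[
c_0/2\le C\Lambda^{-\kappa/(2n+2)}+O(\delta).
\]
This is false if we fix $\Lambda$ large and then $\delta$ small. For these values no pair $(y,w)$ satisfies (\ref{eq:contra}), which proves the claim.

\emph{Step 6: the plant.}
The function $H$ is a uniform limit on $\re s\ge0$ of real polynomials in $(1-s)/(1+s)$. Let $G$ be such a polynomial with $\|G-H\|_\infty\le\delta/2$. Then $G(\infty)>0$, and $G$ satisfies (\ref{eq:apriori}) with $\gamma=2/\delta$ for all $k$. This gives the stability assertion.

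The phase of $H(i\omega_j)$ is within $\alpha/4$ of $\theta_j$. Taking $G$ closer to $H$ if necessary, and $k_0$ large, the phase of $G(i\omega_j)+1/k$ is within $\alpha/2$ of $\theta_j$ for all $j$ and $k\ge k_0$. Suppose that $M$ is suitable for such a $k$, and write $M(\omega_j)=a_j+ib_j$ with $a_j\ge0$. Then (\ref{eq:suitable}) gives $b_0<0$. For $j\ge1$ it gives $b_j>0$ and $a_j\le b_j\tan(3\alpha/2)\le b_j/n$. By Lemma~\ref{lem:phase},
\[
\sum_{j=1}^nb_j<\Big|b_0-\sum_{j=1}^nb_j\Big|\le(n-1)\sum_{j=1}^na_j<\sum_{j=1}^nb_j ,
\]
which is impossible.
\end{proof}

We turn to discrete time. Signals are now indexed by $\Z$ and $L^2$ becomes $\ell^2$. A plant is a proper real rational function of $z$ with poles in $|z|<1$ and nonnegative feedthrough. The measure in (\ref{eq:mult}) is carried by $\Z$, and (\ref{eq:suitable}) is imposed on $G(e^{i\omega})$ for $0<\omega<\pi$.

\begin{theorem}\label{thm:3}
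The statement of Theorem~\ref{thm:2} also holds in discrete time.
\end{theorem}

\begin{proof}
Three changes are needed in the previous proof.

In Step~1, take $\omega_1,\dots,\omega_n,\pi$ rationally independent, with $\omega_0<\pi$. Kronecker's theorem then applies with integer shifts $a$.

In Step~2, replace $\omega_j$ by $\tan(\omega_j/2)$ in the formulas for $U$ and $Q$, and substitute $s=(z-1)/(z+1)$. On the unit circle $s=i\tan(\omega/2)$, so (\ref{eq:band}) and (\ref{eq:off}) hold for $H(e^{i\omega})$ with $\Omega=(0,\pi)\setminus\bigcup_jB_j$. The feedthrough of $H$ is its value at $s=1$, which is positive. The same is true of a close enough approximation $G$, which is now a polynomial in $z^{-1}$.

In Step~3, restrict $g$ to $\Z$. For $\delta<\pi$, Poisson's formula shows that this sequence has Fourier transform $\hat g$ on $(-\pi,\pi)$. Hence $\|g\|_{\ell^2}=1$ and $\|g-g(\cdot-a)\|_{\ell^2}\le C|a|\delta$. We also have $\delta\|g\|_{\ell^1}^2\le C$.

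Steps 3 to 6 use no other property of $H$ or $g$. They apply with sums over $\Z$ in place of time integrals and with frequencies taken modulo $2\pi$.
\end{proof}

\begin{remark}
Theorems~\ref{thm:2} and~\ref{thm:3} also yield strictly proper counterexamples. Let $D>0$ be the feedthrough of $G$, let $k<1/D$, and set $1/\tilde k=1/k-D$. For $\phi=\nabla F\in\mathcal S_k^d$, the function $F^*-\frac D2|\cdot|^2$ is $1/\tilde k$-strongly convex, where $F^*$ is the convex conjugate. The gradient $\tilde\phi$ of its conjugate belongs to $\mathcal S_{\tilde k}^d$, and $w=\phi(y)$ is equivalent to $w=\tilde\phi(y-Dw)$. So $G-D$ satisfies (\ref{eq:apriori}) on $\mathcal S_k^d$. Since $G-D+1/k=G+1/\tilde k$, it has no suitable multiplier when $k$ is close to $1/D$.
\end{remark}

\section{Conclusion}\label{sec:concl}

The OZF test is not necessary for absolute stability. In continuous time it can miss an infinite slope margin for a plant of order four. In both time domains, the gap remains infinite for gradient nonlinearities of any fixed dimension. The missing information is the gain of the plant, which enters once monotonicity is applied to a few dominant modes on a sliding window. We have not estimated the order of the plants in Theorems~\ref{thm:2} and~\ref{thm:3}. How large a dimension is needed to make the test exact for plants of a given order is left open.

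\appendix
\section*{Technical lemmas}

Both lemmas hold in continuous and in discrete time, with the same proofs. The first is the homotopy argument of Megretski and Rantzer~\cite{iqc}.

\begin{lemma}\label{lem:homotopy}
If a plant $G$ satisfies (\ref{eq:apriori}) on $\mathcal S_k^d$, then it is absolutely stable on $\mathcal S_k^d$, with constants that depend only on $G$ and $\gamma$.
\end{lemma}

\begin{proof}
A solution of (\ref{eq:loop}), extended by zero to $t<0$, satisfies $y+G\phi(y)=f_1-Gf_2$. If it lies in $L^2$, then (\ref{eq:apriori}) gives
\begin{equation}\label{eq:gain}
\|y\|+\|w\|\le\gamma_1(\|f_1\|+\|f_2\|),
\end{equation}
where $\gamma_1$ depends only on $G$ and $\gamma$.

Call $\lambda\in[0,1]$ good if the loop with nonlinearity $\lambda\phi\in\mathcal S_k^d$ maps $L^2$ inputs to $L^2$ solutions. The value $0$ is good. Let $\lambda$ be good and let $\lambda'\in[0,1]$ satisfy $|\lambda'-\lambda|\le1/(2k\gamma_1)$. A solution for $\lambda'$ is a solution for $\lambda$ with $f_2$ replaced by $f_2+(\lambda'-\lambda)\phi(y)$. Truncating the inputs at time $T$ and using causality, we get from (\ref{eq:gain}) that
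\[
\|y\|_{L^2(0,T)}\le\gamma_1(\|f_1\|+\|f_2\|)+\tfrac12\|y\|_{L^2(0,T)}
\]
for all $T$. So $\lambda'$ is good, and $1$ is reached in finitely many steps.

An initial state $X(0)$ acts as an input $f_1$ with $\|f_1\|\le C|X(0)|$. By (\ref{eq:gain}) and the stability of $G$, the state of the unforced loop satisfies $\sup_t|X(t)|+\|X\|\le C|X(0)|$. By time invariance, $|X(t)|\le C|X(\tau)|$ for $\tau\le t$. Hence $t|X(t)|^2\le C^2\|X\|^2\le C^4|X(0)|^2$. The norm of the state is thus halved in a fixed time, which gives exponential stability.
\end{proof}

The second lemma is a phase limitation in the spirit of~\cite{megretski,wang,harmonics}.

\begin{lemma}\label{lem:phase}
Let $n$ be odd and $\omega_0=\omega_1+\dots+\omega_n$, where the real numbers $\omega_j$ need not be distinct. Every $M\in\mathcal M$ satisfies
\[
\Big|M(\omega_0)-\sum_{j=1}^nM(\omega_j)\Big|\le(n-1)\sum_{j=1}^n\re M(\omega_j).
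\]
\end{lemma}

\begin{proof}
The inequality holds for $M=1$ and is preserved by nonnegative mixtures and pointwise limits. It therefore suffices to consider $M(\omega)=1-\varsigma e^{-i\omega t}$ with $\varsigma=\pm1$. Put $\zeta_j=\varsigma e^{-i\omega_jt}$. Since $n$ is odd,
\[
M(\omega_0)=1-\prod_{j=1}^n\zeta_j=\sum_{l=1}^n(1-\zeta_l)\prod_{1\le j<l}\zeta_j .
\]
Using $|1-\prod_{j<l}\zeta_j|\le\sum_{j<l}|1-\zeta_j|$, we bound the left-hand side of the claimed inequality by
\[
\sum_{1\le j<l\le n}|1-\zeta_j||1-\zeta_l|\le\frac{n-1}2\sum_{j=1}^n|1-\zeta_j|^2 .
\]
It remains to note that $|1-\zeta_j|^2=2\re M(\omega_j)$.
\end{proof}

\end{document}
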